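\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{exa}[equation]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Parabolic Induction and the Hit Problem]{Steenrod Operations, Parabolic Induction, and the Peterson Hit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Peterson hit problem asks for the generators of $\bF_p[x_1,\ldots,x_n]$ as a module over the Steenrod algebra. We prove, for all $n$ and all primes $p$, that the space of generators of degree $d$ factorizes by parabolic induction whenever the base $p$ expansion of $d+n$ contains a long run of zeros. This reduces the hit problem in $n$ variables to an explicit finite set of degrees. We also show that the largest number of generators in one degree is $p^{n^2/2+O(n\log n)}$, both for the polynomial algebra and for the cohomology of the Grassmannian of $n$-planes. Thus the bound conjectured by Kameko has the correct leading exponent, although, as we show, it fails by at least an exponential factor.
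\end{abstract}

\maketitle

\section{Introduction}

Steenrod operations record part of the way in which the cells of a space are glued together. Lenart \cite{len} computed them on the Chern and Schubert classes of Grassmannians with two aims: to learn which cells are attached non-trivially, and to bring the Steenrod algebra closer to the modular representation theory of the symmetric and general linear groups. Both aims lead from the individual operations to the module which they define, and first of all to its generators. The space of generators is dual to the space of homology classes which no operation of positive degree detects. For a product of $n$ projective spaces, whose cohomology is $\bF_p[x_1,\ldots,x_n]$, it is also a representation of $GL_n(\bF_p)$. Its determination is known as the {\em Peterson hit problem}; see \cite{wooprob} and \cite{ww}.

For $p=2$, the problem has been solved for $n\le 4$ by Peterson \cite{pet}, Kameko \cite{kam}, and Sum \cite{sumpet}. For larger $n$ it has been studied one family of degrees at a time. For the Grassmannian $BU(n)$, solutions are available for $n\le 3$ when $p=2$ \cite{jw}, and for $n=2$ when $p$ is odd \cite{pw}. Carlisle and Wood \cite{cw} proved that the number of generators of the polynomial algebra in one degree is bounded in terms of $n$, and Crossley \cite{cro} extended this to odd primes. Kameko conjectured that for $p=2$ the best bound is
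\[\kappa_n:=(2-1)(2^2-1)\cdots(2^n-1)\,.\]
Sum \cite{sumkam} disproved this for $n\ge 5$. As far as we know, the true order of growth has remained undetermined.

In this paper we prove two theorems which hold for all $n$ and $p$. Given an $n$-dimensional vector space $V$ over $\bF_p$, let $Q_N(V)$ be the space of generators of degree $N-n$ of the polynomial algebra on $V$, twisted by $\Lambda^nV^*$. Let
\begin{equation}\label{gap}
g(n):=n\left(\lceil\log_p(n^2+n)\rceil+3\right).
\end{equation}
The first result (Theorem \ref{main}) states that if $0\le L<p^a$ and $M$ is divisible by $p^{a+g(n)}$, then there is an isomorphism of $GL(V)$-modules
\[Q_{M+L}(V)\;\cong\;\bigoplus_{W\subseteq V}Q_M(W)\otimes Q_L(V/W)\,,\]
where $W$ ranges over all subspaces. Hence, for each $n$, finitely many degrees determine all the others. The second result (Theorem \ref{upper} and Corollary \ref{growth}) states that the largest dimension of $Q_N(V)$ is $p^{n^2/2+O(n\log n)}$. For $p=2$, its ratio to $\kappa_n$ lies between $(5/4)^{n-1}/n$ and $4n^{3n}$.

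The closest earlier results concern $p=2$ and the smallest values of $L$, and they need shorter gaps than ours. Stabilization when $L=0$ comes from Kameko's squaring operation \cite{kam}, \cite{hun}. For $L=1$, the dimension formula is the inductive formula of Nam \cite{nam} and Sum \cite{sumpet}, and the counterexamples in \cite{sumkam} are cases of $L=2$. Flags and parabolic subgroups appear in the lower bounds of Crabb and Hubbuck \cite{ch} and Nam \cite{namtr}.

Our method is to invert one variable. After this localization, the action of the Steenrod algebra is governed by Singer's construction \cite{sin}, and by the calculations of Lin, Davis, Mahowald, and Adams \cite{ldma} and of Adams, Gunawardena, and Miller \cite{agm} for the Segal conjecture. Our contribution is to control the denominators in these calculations well enough to return to polynomials. The use of differential forms is in the spirit of Dotsenko's solution of the rational hit conjecture \cite{dot}.

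In \S2, we fix notation and recall the Cartier operator. In \S3, we carry out the localization. In \S4, we deduce the upper bound for the number of generators. In \S5, we prove the factorization theorem and derive closed formulas from it. In \S6, we turn to Grassmannians, for which we obtain the same order of growth at every prime, and the factorization when $p>n$. We do not compute the generators in the finitely many degrees to which the problem is reduced.

\section{Background on Steenrod Operations}

In this section we set up the hit problem in terms of differential forms. We refer to \cite{ww} for general information on the subject.

Let $V$ be a vector space of dimension $n$ over $\bF_p$, with coordinates $x_1,\ldots,x_n$, and let $P(V):=\bF_p[x_1,\ldots,x_n]$, where $\deg x_i=1$. This is the mod $p$ cohomology of $(\bC P^\infty)^n$, graded by complex dimension; for $p=2$ it is also the cohomology of $(\bR P^\infty)^n$. The Steenrod operations $\cP^r$ are defined by requiring $\cP_\tau:=\sum_{r\ge 0}\tau^r\cP^r$ to be the ring homomorphism which sends every linear form $\ell$ to $\ell+\tau\ell^p$. We have
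\begin{equation}\label{frob}
\cP_\tau(f^{p^t})=\sum_{r\ge 0}\tau^{rp^t}(\cP^rf)^{p^t}\,.
\end{equation}
Therefore $\cP^r$ commutes with multiplication by $p^t$-th powers if $r<p^t$. We let $\cP^r:=0$ when $r$ is not an integer. An element of a graded module $E$ over the Steenrod algebra is {\em hit} if it lies in $\sum_{r>0}\cP^rE$. The quotient of the degree $d$ part of $E$ by the hit elements is denoted by $Q^d(E)$.

Let $\omega(V):=P(V)\otimes\Lambda^nV^*$ be the space of polynomial differential forms of top degree. We write its elements as $f\,dx$, where $dx=dx_1\wedge\ldots\wedge dx_n$, and we let the operations act on $f$. If $f$ is homogeneous, the {\em degree} of $f\,dx$ is $\deg f$, and its {\em weight} is $\deg f+n$. The forms of weight $N$ make up $\omega_N(V)$, and the quotient of this space by the hit forms is
\[Q_N(V)=Q^{N-n}(P(V))\otimes\Lambda^nV^*\,.\]
We denote its dimension by $q(n,N)$. For $V=0$, the space $\omega(V)$ is $\bF_p$, in weight $0$. We also need the spaces
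\[I_t(V):=\sum_{0<r<p^t}\cP^r\,\omega(V)\,,\qquad t\ge 0\,,\]
which increase with $t$ and consist of hit forms.

The {\em Cartier operator} $C\colon\omega(V)\to\omega(V)$ is the linear map which sends $x^\alpha dx$ to $x^\beta dx$ if $\alpha_i+1=p(\beta_i+1)$ for all $i$, and which kills the other monomials. It is onto, it divides weights by $p$, and it satisfies
\begin{equation}\label{semilin}
C(f^p\varphi)=f\,C(\varphi)\,.
\end{equation}
For $p=2$ it is Kameko's map. The following observation is used to compute it.

\smallskip\noindent
$(*)$ {\em Let $0\le \alpha<p$, and let $h$ involve the variable $y$ only through $y^p$. Then $(y+h)^\alpha-y^\alpha$ has no term in which the exponent of $y$ is $-1$ mod $p$.}
\smallskip

The next Lemma is well known.

\begin{lem}\label{cartier}
The operator $C$ commutes with $GL(V)$, and $C\cP^r=\cP^{r/p}C$.
\end{lem}
\begin{proof}
By (\ref{frob}) and (\ref{semilin}), it suffices to test both statements on $\varphi=x^\alpha dx$ with all $\alpha_i<p$. The first statement is clear for diagonal matrices, and follows from $(*)$ for the substitutions $x_i\mapsto x_i+x_j$; these generate $GL(V)$. Likewise, $(*)$ gives $C\cP^r\varphi=0$ for $r>0$. This proves the second statement, because $C\varphi$ is $0$ or $dx$.
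\end{proof}

In particular, $C$ induces a surjection $Q_{pN}(V)\to Q_N(V)$. It follows that $q(1,p^a)=1$ for all $a$, and that $q(2,2^a)\ge 1$ for $p=2$ and $a\ge 1$.

\section{Steenrod Operations after Inverting a Variable}

In this section we show that a form divisible by a high power of one variable can be rewritten, modulo hit forms, in terms of forms in the remaining variables.

Assume that $n\ge 1$, call the coordinates $x,y_1,\ldots,y_{n-1}$, and let $V'$ be the hyperplane $x=0$. The map $\cP_\tau$ extends to $P(V)[x^{-1}]$, with values in power series in $\tau$, and $C$ extends to $\omega(V)[x^{-1}]$ by the same rule on monomials. Formulas (\ref{frob}) and (\ref{semilin}) remain true. We denote by $v$ the $x$-adic valuation, so that $\varphi\in\omega(V)$ if and only if $v(\varphi)\ge 0$. Let
\[z_i:=y_i-x^{1-p}y_i^p\,.\]
For an integer $J$ and a form $\psi=f(y)\,dy$ in $\omega(V')$, we define
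\[[J,\psi]:=x^{J-1}f(z)\,dx\,dy\,.\]
This definition is unaffected by linear changes of the coordinates $y$. If $\psi$ has weight $N'$, then $[J,\psi]$ has weight $J+N'$. The first formula below is the one which defines Singer's construction \cite{sin}, \cite{agm}.

\begin{lem}\label{singer}\hfill
\begin{enumerate}
\item For all $b\ge 0$ we have
\[\cP^b[J,\psi]=\sum_{0\le r\le b/p}\binom{J-1-r(p-1)}{b-pr}\,[J+(b-r)(p-1),\,\cP^r\psi]\,.\]
\item We have $C[J,\psi]=[J/p,C\psi]$ if $p$ divides $J$, and $C[J,\psi]=0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
1) Let $u:=1+\tau x^{p-1}$ and $\eta:=\tau^px^{(p-1)^2}u^{1-p}$. Then $\cP_\tau x=xu$, and
\[\cP_\tau z_i=y_i+\tau y_i^p-(xu)^{1-p}(y_i^p+\tau^py_i^{p^2})=z_i+\eta z_i^p\,.\]
The last equality is checked on the coefficients of $y_i,y_i^p,y_i^{p^2}$, using $u^p=1+\tau^px^{p(p-1)}$. Hence $\cP_\tau[J,\psi]=\sum_r u^{J-1}\eta^r\,[J,\cP^r\psi]$. We now take the coefficient of $\tau^b$.

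2) By (\ref{semilin}), we may assume that $\psi=y^\alpha dy$ with all $\alpha_i<p$. In this case $(*)$ shows that $C(x^{J-1}z^\alpha dx\,dy)=C(x^{J-1}y^\alpha dx\,dy)$, which is the assertion.
\end{proof}

Now fix $t\ge 1$, and let $U_i:=(y_i/x)^{p^t}$. A monomial $U^\gamma$ has degree $0$, and multiplication by it commutes with $\cP^b$ for $b<p^t$. If $\psi\ne 0$ is homogeneous, then
\begin{equation}\label{val}
v(U^\gamma[J,\psi])=J-1-(p-1)\deg\psi-|\gamma|\,p^t\,.
\end{equation}
Thus, once $\gamma$ and the total weight are fixed, the valuation is $pJ$ plus a constant. The next Lemma is a version of the basic calculation in \cite{ldma} and \cite{agm} in which no denominators are allowed.

\begin{lem}\label{rel}
Let $\varphi=U^\gamma[J,\psi]$, where $\psi\ne 0$ is homogeneous, and let $\rho$ be the remainder of $J$ modulo $p^t$, with $0\le\rho<p^t$. Assume that $v(\varphi)\ge p\rho$. Then $\varphi\in I_t(V)$ in each of the following cases:
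\begin{enumerate}
\item $\rho>0$;
\item $\rho=0$ and $\psi\in I_{t-1}(V')$.
\end{enumerate}
\end{lem}
\begin{proof}
1) We use induction on $\rho$. Write $J=cb$, where $b$ is a power of $p$ and $p\nmid c$. Then $b\le\rho<p^t$. The form $\varphi_0:=U^\gamma[J-b(p-1),\psi]$ has valuation $v(\varphi)-b(p-1)\ge 0$, so $\cP^b\varphi_0\in I_t(V)$. We expand $\cP^b\varphi_0$ by Lemma \ref{singer}. The term with $r=0$ is $\varphi$ multiplied by
\[\binom{(c-p)b+(b-1)}{b}\equiv c\not\equiv 0\pmod p\,,\]
by Lucas' theorem. The other terms are multiples of $U^\gamma[J-r(p-1),\cP^r\psi]$ with $1\le r\le b/p$. Since $r(p-1)<b\le\rho$, such a term has remainder $\rho'=\rho-r(p-1)$, and $0<\rho'<\rho$. If it is non-zero, its valuation is $v(\varphi)-pr(p-1)\ge p\rho'$. Hence it lies in $I_t(V)$ by induction, and so does $\varphi$.

2) By linearity and (\ref{val}), we may assume that $\psi=\cP^k\psi_0$, with $\psi_0$ homogeneous and $0<k<p^{t-1}$. The form $\varphi_0:=U^\gamma[J-k(p-1)^2,\psi_0]$ has the same valuation as $\varphi$, so $\cP^{pk}\varphi_0\in I_t(V)$. In its expansion, the term with $r=k$ is $\varphi$. The term with $r<k$ is a multiple of $U^\gamma[J+\rho',\cP^r\psi_0]$, where $\rho'=(k-r)(p-1)$, and $0<\rho'<p^t$. If it is non-zero, its valuation is $v(\varphi)+p\rho'\ge p\rho'$, so it lies in $I_t(V)$ by the first part.
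\end{proof}

For $c\in\bF_p^{n-1}$, let $\sigma_c\in GL(V)$ be the substitution $x\mapsto x$, $y_i\mapsto y_i+c_ix$. It preserves $v$, and it sends $U_i$ to $U_i+c_i$. Since $z_i/x=y_i/x-(y_i/x)^p$, the invariants of all $\sigma_c$ in $P(V)[x^{-1}]$ form the ring $\bF_p[x^{\pm1},z]$. We define polynomials $h_\gamma$, for $\gamma\in\{0,\ldots,p-1\}^{n-1}$, by
\begin{equation}\label{delta}
\prod_{i=1}^{n-1}\left(1-(X_i-Y_i)^{p-1}\right)=\sum_\gamma X^\gamma\,h_\gamma(Y)\,.
\end{equation}
Given $\varphi\in\omega_N(V)$, we can then define $\varphi_\gamma$, and $\psi_{\gamma J}\in\omega_{N-J}(V')$, by
\begin{equation}\label{coef}
\varphi_\gamma:=\sum_c\sigma_c\bigl(h_\gamma(U)\,\varphi\bigr)=\sum_J\,[J,\psi_{\gamma J}]\,.
\end{equation}

\begin{prop}\label{red}
If $\varphi\in\omega_N(V)$ is divisible by $x^{np^{t+1}}$, then
\[\varphi\equiv\sum_\gamma\;\sum_{p^t\mid J}U^\gamma[J,\psi_{\gamma J}]\pmod{I_t(V)}\,.\]
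Every non-zero term lies in $\omega(V)$ and satisfies $0\le N-J<N/p$. Its class modulo $I_t(V)$ depends only on $\gamma$, $J$, and the class of $\psi_{\gamma J}$ modulo $I_{t-1}(V')$.
\end{prop}
\begin{proof}
For $X=U$ and $Y=U+c$, the product (\ref{delta}) is $1$ if $c=0$, and $0$ otherwise. Hence $\varphi=\sum_\gamma U^\gamma\varphi_\gamma$. As $|\gamma|+\deg h_\gamma\le(p-1)(n-1)$, we have
\[v(U^\gamma\varphi_\gamma)\ge np^{t+1}-(p-1)(n-1)p^t=p^{t+1}+(n-1)p^t\,.\]
For fixed $\gamma$, the non-zero terms $U^\gamma[J,\psi_{\gamma J}]$ have distinct valuations, so each of them satisfies the same inequality. Lemma \ref{rel} (1) removes those with $p^t\nmid J$, and Lemma \ref{rel} (2) gives the last assertion. Finally, if $\psi_{\gamma J}\ne 0$, then its weight $N':=N-J$ is non-negative, and (\ref{val}) gives
\[(n-1)p^t\le v(U^\gamma[J,\psi_{\gamma J}])\le N-1-pN'+(p-1)(n-1)\,.\]
Therefore $pN'<N$.
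\end{proof}

\section{The Number of Generators}

In this section we iterate Proposition \ref{red}. Each step removes one variable, lowers $t$ by $1$, and divides the weight by at least $p$. The ratio $N/p^t$ therefore stays bounded, and this is what makes the estimate independent of $N$.

\begin{thm}\label{upper}
Let $n\ge 1$.
\begin{enumerate}
\item For all $N$ we have $q(n,N)\le n!\,n^{2n}\,p^{n(n+1)/2}$.
\item If $q(n,N)\ne 0$, then $N$ is a sum of at most $n$ numbers of the form $ep^j$, with $j\ge 0$ and $0\le e\le n^2p^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $f_t(m,N)$ be the dimension of the weight $N$ part of $\omega(\bF_p^m)/I_t(\bF_p^m)$. It is non-increasing in $t$, and it is at least $q(m,N)$. Suppose that $m,t\ge 1$ and $N>m^2p^{t+1}$. Then every monomial of weight $N$ has an exponent which is at least $mp^{t+1}$. We apply Proposition \ref{red} to the corresponding variable. There are $m$ choices for the variable and $p^{m-1}$ for $\gamma$, so
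\begin{equation}\label{rec}
f_t(m,N)\le m\,p^{m-1}\sum_{N'}f_{t-1}(m-1,N')\,,
\end{equation}
where $N'\equiv N$ (mod $p^t$) and $0\le N'<N/p$.

1) Let $B:=n^2p^2$. We show by induction on $m\le n$ that
\[f_t(m,N)\le m!\,p^{m(m-1)/2}(B/p)^m\qquad\mbox{whenever }N\le Bp^t\,.\]
This is clear for $m=0$. For $m\ge 1$, we may assume that $t\ge 0$ is the least integer with $N\le Bp^t$. If $t=0$, there are at most $B^{m-1}$ monomials of weight $N$. This is within the bound, because $B\ge p^2$ and $m(m-1)/2+2\ge m$. If $t\ge 1$, then $N>Bp^{t-1}\ge m^2p^{t+1}$, so (\ref{rec}) applies. Every $N'$ in the sum is less than $Bp^{t-1}$. Hence there are at most $B/p$ terms, and the induction hypothesis applies to each of them. This completes the induction. The assertion is the case $m=n$, with $t$ large.

2) The same induction shows that if $N\le Bp^t$ and $f_t(m,N)\ne 0$, then $N$ is a sum of at most $m$ numbers $ep^j$ with $e\le B$. Indeed, $N=0$ if $m=0$, and $N\le B$ if $t=0$. Otherwise, some term in (\ref{rec}) is non-zero, and $N-N'=ep^t$ with $0\le e\le B$.
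\end{proof}

\section{The Factorization Theorem}

In this section we determine $Q_N(V)$ when $N$ is $p$-adically close to a smaller integer $L$. Until the proof of Theorem \ref{main} is complete, we fix integers $n\ge 1$, $a\ge 0$, and $0\le L<p^a$, and we let $s:=a+n$. All vector spaces have dimension at most $n$.

Let $W$ be a subspace of $V$. The choice of a complement identifies $\omega(V)$ with $\omega(W)\otimes\omega(V/W)$. Let $\pr\colon\omega(V/W)\to Q_L(V/W)$ be the projection, which kills all weights other than $L$. We define
\[\pi_W:=C^s\otimes\pr\colon\;\omega(V)\to\omega(W)\otimes Q_L(V/W)\,.\]

\begin{lem}\label{pi}
The map $\pi_W$ does not depend on the complement, and it satisfies
\[\pi_W(f^{p^s}\varphi)=f|_W\cdot\pi_W(\varphi)\,,\qquad \pi_W\,\c P^r=(\cP^{r/p^s}\otimes 1)\,\pi_W\,.\]
\end{lem}
\begin{proof}
Let $x$ and $y$ be systems of coordinates on $W$ and $V/W$. A change of complement replaces $x$ by $x+\ell(y)$, with $\ell$ linear. This replaces $x^\alpha$ by $\sum_\beta\binom{\alpha}{\beta}x^{\alpha-\beta}\ell(y)^\beta$. Only the terms with $|\beta|\le L<p^s$ survive under $\pr$. If such a term also survives under $C^s$, then $\alpha_i\equiv\beta_i-1$ (mod $p^s$) for all $i$. By Lucas' theorem, $\binom{\alpha}{\beta}$ then vanishes unless $\beta=0$. This proves the independence. The first formula follows from (\ref{semilin}), since $\pr$ kills the multiples of each $y_i^{p^s}$. The second follows from the Cartan formula and Lemma \ref{cartier}, since $\pr$ kills the hit forms.
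\end{proof}

We combine these maps into a $GL(V)$-equivariant map $\pi\colon F(V)\to T(V)$, where
\[F(V):=\bigoplus_{e\ge 0}\omega_{L+ep^s}(V)\,,\qquad T(V):=\bigoplus_{W\subseteq V}\omega(W)\otimes Q_L(V/W)\,.\]
We grade $F(V)$ by $e$, and $T(V)$ by the weight in $\omega(W)$. We let $f\in P(V)$ act on $F(V)$ as $f^{p^s}$, and on the summands of $T(V)$ as $f|_W$. Then $\pi$ is a map of graded $P(V)$-modules. Its kernel is denoted by $K(V)$.

\begin{lem}\label{onto}
The map $\pi$ is onto, and the $P(V)$-module $K(V)$ is generated by forms of weight at most $L+p^s\dim V$.
\end{lem}
\begin{proof}
Fix $W$ and a complement. Let $h$ be the product of $\ell^L$ over all linear forms $\ell$ on $V$ with $\ell|_W\ne 0$. Then $h|_W\ne 0$ and $\deg h\le(p^n-1)L<p^s$. If a subspace $W_1$ does not contain $W$, then one of these forms $\ell$ vanishes on $W_1$. In this case $\pi_{W_1}$ kills the multiples of $h$, because their weight in $\omega(V/W_1)$ exceeds $L$.

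On the other hand, let $cx^\beta$ be a non-zero term of $h|_W$, and let $\alpha_i:=p^s-1-\beta_i$. Since $\deg h<p^s$, no other term contributes to $C^s(h|_W\,x^\alpha dx)$. So for $f\in P(W)$ and $\psi\in\omega_L(V/W)$ we have
\[\pi_W\bigl(h\cdot(f^{p^s}x^\alpha dx\otimes\psi)\bigr)=cf\,dx\otimes\pr(\psi)\,.\]
By descending induction on $\dim W$, the image of $\pi$ contains every summand of $T(V)$.

Let $m:=\dim V$. We now have an exact sequence of graded spaces
\[\Tor_1^{P(V)}(T(V),\bF_p)\to K(V)\otimes_{P(V)}\bF_p\to F(V)\otimes_{P(V)}\bF_p\,.\]
The module $F(V)$ is generated by monomials with all exponents less than $p^s$, so the last term vanishes for $e>m$. The module $\omega(W)$ has one generator, in degree $\dim W$, and its relations are given by the linear forms which vanish on $W$. There are no relations if $W=V$, so the first term also vanishes for $e>m$. The same then holds for the middle term.
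\end{proof}

The main point is that elements of $K(V)$ of suitable weights are hit. Let
\[k:=\lceil\log_p(n^2+n)\rceil+2\,,\qquad t_m:=s+mk\,,\]
so that $t_n=a+g(n)$.

\begin{prop}\label{key}
Let $\dim V=m\le n$. If $\varphi\in K(V)$ has weight $N\equiv L$ {\rm (mod $p^{t_m}$)}, then $\varphi\in I_{t_m}(V)$.
\end{prop}
\begin{proof}
We use induction on $m$. If $m=0$, then $K(V)=0$. Let $m\ge 1$. If $N=L$, then the vanishing of $\pi_W(\varphi)$ for $W=0$ says that $\varphi$ is hit. Only operations $\cP^r$ with $r\le L<p^s$ can be involved, so we are done. From now on we assume that $N\ge L+p^{t_m}$, and we let $t:=t_{m-1}+1$.

By Lemma \ref{onto}, we may assume that $\varphi=f^{p^s}\theta$, where $f$ is a monomial and $\theta\in K(V)$ has weight at most $L+mp^s$. Then
\[\deg f^{p^s}\ge p^{t_m}-mp^s\ge(m^2+m)\,p^{t+1}-mp^s\ge m^2p^{t+1}\,.\]
Hence $\varphi$ is divisible by $x^{mp^{t+1}}$ for some coordinate $x$. We adopt the notation of \S3, with $m$ in place of $n$. By Proposition \ref{red}, it suffices to show that $\psi_{\gamma J}\in I_{t-1}(V')$ whenever $p^t$ divides $J$. Such a form has weight $N-J\equiv L$ (mod $p^{t}$). So, by induction, it suffices to show that it lies in $K(V')$.

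Let $W'$ be a subspace of $V'$. After a linear change of the coordinates $y$, we can write $y=(y',y'')$, with $W'$ given by $x=y''=0$. Let $W$ be the subspace $y''=0$, so that $V/W=V'/W'$. The map $\pi_W=C^s\otimes\pr$ extends to $\omega(V)[x^{-1}]=\omega(W)[x^{-1}]\otimes\omega(V/W)$.

The space $K(V)$ is stable under $GL(V)$ and under multiplication by $p^t$-th powers. Moreover, $x^{jp^t}h_\gamma(U)$ is the $p^t$-th power of a polynomial when $j$ is large. It follows from (\ref{coef}) that $x^{jp^t}\varphi_\gamma\in K(V)$. Since $x|_W\ne 0$, we deduce that $\pi_W(\varphi_\gamma)=0$.

We now compute $\pi_W(\varphi_\gamma)$ in a second way. By the definition of $\cP_\tau$, every polynomial $f''$ in the variables $y''$ satisfies
\[f''(z'')=f''(y'')+\sum_{r>0}(-x^{1-p})^r\,(\cP^rf'')(y'')\,,\]
and $\pr$ kills the terms with $r>0$. Let $\beta_J$ be the map $\psi\mapsto[J,\psi]$ from $\omega(W')$ to $\omega(W)[x^{-1}]$. The last remark shows that $(1\otimes\pr)[J,\psi]=(\beta_J\otimes\pr)(\psi)$ for all $\psi\in\omega(V')$. Applying Lemma \ref{singer} (2) to $W$, we obtain
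\[0=\pi_W(\varphi_\gamma)=\sum_{p^s\mid J}(\beta_{J/p^s}\otimes 1)\,\pi_{W'}(\psi_{\gamma J})\,.\]
As $x$ and the $z_i'$ are algebraically independent, the maps $\beta_J$ are injective, and the sum of their images is direct. Therefore $\pi_{W'}(\psi_{\gamma J})=0$ whenever $p^s$ divides $J$. Since $W'$ was arbitrary and $t\ge s$, the proof is complete.
\end{proof}

\begin{thm}\label{main}
Let $\dim V\le n$, and let $g(n)$ be given by {\rm (\ref{gap})}.
\begin{enumerate}
\item If $0\le L<p^a$, and $M\ge 0$ is divisible by $p^{a+g(n)}$, then there is an isomorphism of $GL(V)$-modules
\[Q_{M+L}(V)\;\cong\;\bigoplus_{W\subseteq V}Q_M(W)\otimes Q_L(V/W)\,.\]
Its component at $W$ is induced by the identification of $\omega(V)$ with $\omega(W)\otimes\omega(V/W)$, for any choice of a complement.
\item If $M$ is divisible by $p^{g(n)}$, then $C$ induces an isomorphism $Q_{pM}(V)\cong Q_M(V)$.
\end{enumerate}
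\end{thm}
\begin{proof}
By Lemma \ref{onto} and Proposition \ref{key}, the map
\[\pi\colon\;\omega_{M+L}(V)\to\bigoplus_W\omega_{M/p^s}(W)\otimes Q_L(V/W)\]
is onto, and its kernel consists of hit forms. By Lemma \ref{pi} and the surjectivity of $\pi$ in all degrees, it maps the hit forms onto the sum of the images of the operators $\cP^r\otimes 1$, $r>0$. Hence it induces an isomorphism
\begin{equation}\label{iso}
Q_{M+L}(V)\cong\bigoplus_WQ_{M/p^s}(W)\otimes Q_L(V/W)\,.
\end{equation}
If $L=0$, only the summand $W=V$ can be non-zero. This case, applied to each $W$ in place of $V$, shows that $C^s$ induces an isomorphism $Q_M(W)\cong Q_{M/p^s}(W)$. Substituting this into (\ref{iso}) proves the first part. For the second part, we use the case $L=0$ with $a=0$ and with $a=1$. It gives isomorphisms $C^n\colon Q_M(V)\to Q_{M/p^n}(V)$ and $C^{n+1}\colon Q_{pM}(V)\to Q_{M/p^n}(V)$.
\end{proof}

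For the rest of the paper, $\dim V=n\ge 1$. Given $N>0$, we cut its base $p$ expansion at every run of at least $g(n)$ zeros which separates two non-zero digits. This expresses $N$ as $N_1+\ldots+N_l$, where $N_1>\ldots>N_l>0$ and all digits keep their place values. We call the numbers $N_i$ the {\em blocks} of $N$.

\begin{cor}\label{finite}\hfill
\begin{enumerate}
\item If $N$ has blocks $N_1,\ldots,N_l$, then
\[Q_N(V)\;\cong\bigoplus_{0=V_0\subsetneq V_1\subsetneq\ldots\subsetneq V_l=V}\;\bigotimes_{i=1}^lQ_{N_i}(V_i/V_{i-1})\,.\]
In particular, $Q_N(V)=0$ if $l>n$.
\item The $GL(V)$-module $Q_N(V)$ does not change if a run of more than $g(n)$ zeros in the expansion of $N$, possibly the final run, is shortened to length $g(n)$.
\item If $Q_N(V)\ne 0$, then shortening all such runs produces a number with at most $(g(n)+1)D$ digits. Here $D=n$ if $p=2$, and $D=n(p-1)(\lfloor 2\log_pn\rfloor+3)$ if $p$ is odd.
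\end{enumerate}
\end{cor}
\begin{proof}
The first part follows from Theorem \ref{main} (1) by induction on $l$, with $M=N_1$. For the second part, write $N=M+L$, where $M$ and $L$ consist of the digits above and below the run. Removing one zero replaces $M$ by $M/p$, and we apply both parts of the Theorem. For the third part, we must show that $N$ has at most $D$ non-zero digits. For $p=2$, this is Wood's theorem \cite{woopet}. For odd $p$, it follows from Theorem \ref{upper} (2), because the sum of digits is subadditive.
\end{proof}

Let us call $N$ {\em generic} if it has exactly $n$ blocks, each of which is a power of $p$. For a line $V_1$, the module $Q_{p^a}(V_1)$ is $V_1^*$. Hence for generic $N$ we have
\begin{equation}\label{generic}
Q^{N-n}(P(V))\cong\bF_p[\,\mbox{complete flags in }V\,]\,.
\end{equation}
For $p=2$, this is the result of \cite{ch} and \cite{nam}. We can now compare the maximum $q(n):=\max_Nq(n,N)$ with Kameko's prediction.

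\begin{cor}\label{growth}
For every prime $p$ we have
\[p^{n(n-1)/2}\le q(n)\le n^{3n}\,p^{n(n+1)/2}\,.\]
For $p=2$ we have
\[\frac1n\left(\frac54\right)^{n-1}\le\frac{q(n)}{\kappa_n}\le 4\,n^{3n}\,.\]
\end{cor}
\begin{proof}
The first statement follows from (\ref{generic}) and Theorem \ref{upper}. It implies the upper bound in the second one, because $\prod_{i\ge 1}(1-2^{-i})>1/4$.

Now let $p=2$, and let $N$ be even, with $l$ blocks which are powers of $2$. The number of flags with successive quotients of dimensions $r_1,\ldots,r_l$ is $\kappa_n/(\kappa_{r_1}\cdots\kappa_{r_l})$. So Corollary \ref{finite} (1) gives
\begin{equation}\label{gf}
\frac{q(n,N)}{\kappa_n}=[X^n]\;\prod_{i=1}^l\;\sum_{r=1}^n\frac{q(r,N_i)}{\kappa_r}\,X^r\,,
\end{equation}
where $[X^n]$ denotes the coefficient of $X^n$. By the last remark of \S2, this is at least $[X^n](X+X^2/3)^l$. The sum of these lower bounds over $1\le l\le n$ is the number $u_n$ defined by $u_0=u_1=1$ and $u_n=u_{n-1}+u_{n-2}/3$. Since $5/4+1/3>(5/4)^2$, we have $u_n\ge(5/4)^{n-1}$.
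\end{proof}

Each value known for a single block now produces a formula in infinitely many degrees. We illustrate this with a theorem of Hai \cite{hai}, according to which $q(r,2^{r-1})=\kappa_{r-1}$ for $p=2$, where $\kappa_0:=1$.

\begin{cor}\label{closed}
Let $p=2$. Assume that the binary expansion of $N$ contains $l$ ones, each followed by at least $g(n)$ zeros. Then
\[q(n,N)=\kappa_n\cdot[X^n]\left(\sum_{r\ge 1}\frac{X^r}{2^r-1}\right)^{l}.\]
\end{cor}
\begin{proof}
Let $\alpha(N)$ be the number of ones in the binary expansion of $N$. Kameko's theorem \cite{kam} states that $q(r,2M)=q(r,M)$ if $\alpha(2M-j)>r-j$ for $1\le j\le r$. This applies to $M=2^a$ with $a\ge r-1$, since $\alpha(2^{a+1}-j)=a+1-\alpha(j-1)\ge r-j+1$. So $q(r,2^a)=\kappa_{r-1}$ for all $a\ge r-1$, and we substitute this into (\ref{gf}).
\end{proof}

\begin{exa}
Let $p=2$, and consider the degree $2^a-1$, with $a$ large. Here $M=2^a$ and $L=n-1$, so the number of generators is
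\[\sum_{r=1}^{n-1}\frac{\kappa_n}{\kappa_r\,\kappa_{n-r}}\;\kappa_{r-1}\;\dim Q^{r-1}\bigl(\bF_2[x_1,\ldots,x_{n-r}]\bigr)\,.\]
For $n=4$ this is $15+70+0=85$, which agrees with the calculation in \cite{sumpet}. For $n=5$ it is $31+465+465+651=1612$, and for $n=6$ it is $63+2604+12555+41013+0=56235$.
\end{exa}

\begin{rems}\hfill
\begin{enumerate}
\item The gap $g(n)$ is not optimal, but for $p=2$ it is within a logarithmic factor of being so. Indeed, if Theorem \ref{main} (2) holds with a gap $g$, then $\kappa_{n-1}=q(n,2^g)\le 2^{g(n-1)}$, whence $g\ge(n-2)/2$.
\item The invariants of $GL(V)$ factorize as well:
\[Q_{M+L}(\bF_p^n)^{GL_n}\cong\bigoplus_{r=0}^nQ_M(\bF_p^r)^{GL_r}\otimes Q_L(\bF_p^{n-r})^{GL_{n-r}}\,.\]
For $p=2$, these invariants are dual to the domain of Singer's algebraic transfer \cite{sintr}.
\item We do not know whether $q(n)/\kappa_n$ is bounded by an exponential function of $n$ when $p=2$.
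\end{enumerate}
\end{rems}

\section{Applications to Grassmannians}

In this section we transfer our results to the Grassmannian $BU(n)$ of $n$-planes in $\bC^\infty$. Its mod $p$ cohomology is the ring $\Sym_n$ of symmetric polynomials in $P(V)$, where $V=\bF_p^n$. For $p=2$, this ring is also the cohomology of the real Grassmannian $BO(n)$.

If $p>n$, then $\Sym_n$ is split off from $P(V)$ by averaging over the symmetric group $S_n$. So, under the hypotheses of Theorem \ref{main} (1), we have
\[Q^{M+L-n}(\Sym_n)\cong\bigoplus_W\bigl(Q_M(W)\otimes Q_L(V/W)\otimes\mathrm{sgn}\bigr)^{S_W}\,.\]
Here $W$ ranges over representatives for the $S_n$-orbits of subspaces, and $S_W$ is the stabilizer of $W$. For $p\le n$ we cannot average. Instead, we consider all $n$ together, as Singer does in \cite{sinsym}.

\begin{prop}\label{sym}
Let $p$ be any prime.
\begin{enumerate}
\item We have $\dim Q^d(\Sym_n)\le\sum_\mu q(l(\mu),d+n)$, where $\mu$ ranges over the partitions of $n$ into powers of $p$, and $l(\mu)$ is the number of parts.
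\item If $d+n$ is generic, then $\dim Q^d(\Sym_n)$ is at most the number of $S_n$-orbits of complete flags in $V$, and at least the number of orbits whose stabilizers have order prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
1) The shuffle product $*$ makes $\bigoplus_{m\ge 0}\Sym_m$ a commutative algebra in which the Cartan formula holds. It is the divided power algebra on $\bF_p[x]$, with $f^{[m]}:=f(x_1)\cdots f(x_m)$. In particular,
\[f^{[i]}*f^{[j]}=\binom{i+j}{i}f^{[i+j]}\,,\qquad (f_1+f_2)^{[m]}=\sum_{i=0}^mf_1^{[i]}*f_2^{[m-i]}\,.\]
Let $\fa:=\bigoplus_{m>0}\Sym_m$. The first identity shows that $\fa/\fa^2$ is spanned by the classes of the elements $f^{[p^j]}$. The second shows that these classes are linear in $f$, and that $\cP^r(f^{[p^j]})\equiv(\cP^{r/p^j}f)^{[p^j]}$ modulo $\fa^2$. By Lemma \ref{cartier}, the map $\varphi\mapsto(C^j\varphi/dx)^{[p^j]}$ from $\omega(\bF_p)$ to $\fa/\fa^2$ commutes with the Steenrod operations. It maps onto the part in $p^j$ variables, and it sends weight $N$ to degree $N-p^j$.

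Now filter $\Sym_n$ by its intersections with the powers $\fa^r$. The $r$-th quotient is the image of a sum of copies of $\omega(\bF_p)^{\otimes r}=\omega(\bF_p^r)$, one for each $\mu$ with $r$ parts. Under this map, weight $N$ goes to degree $N-n$. The inequality follows because $Q^d$ is right exact.

2) The last term of the filtration, for $r=n$, is the image of the symmetrization map $P(V)\to\Sym_n$. If $d+n$ is generic, then $q(r,d+n)=0$ for $r<n$, by Corollary \ref{finite} (1). So the first of the maps
\[Q^d(P(V))\to Q^d(\Sym_n)\to Q^d(P(V))\]
is onto. It factors through the $S_n$-coinvariants, and the composite is $\sum_{\sigma\in S_n}\sigma$. By (\ref{generic}), the dimension of the coinvariants and the rank of the composite are the two numbers in the statement.
\end{proof}

\begin{thm}\label{grass}
For every fixed prime $p$ we have
\[\max_d\;\dim Q^d\bigl(H^*(BU(n),\bF_p)\bigr)=p^{n^2/2+O(n\log n)}\,.\]
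\end{thm}
\begin{proof}
There are fewer than $2^n$ partitions of $n$. So Proposition \ref{sym} (1) and Theorem \ref{upper} bound the left side by $2^nn^{3n}p^{n(n+1)/2}$.

For the lower bound, we construct many flags with trivial stabilizer. Let $n$ be large, and choose $r\in\{\lceil\log_pn\rceil,\lceil\log_pn\rceil+1\}$ such that $p\nmid n-r$. Let $w_1,\ldots,w_{r+1}$ be a basis of $\bF_p^{r+1}$, and let $E_i$ be the span of $w_1,\ldots,w_i$. We define a surjection $\rho\colon V\to\bF_p^{r+1}$ by sending the first $r$ standard basis vectors to $w_1,\ldots,w_r$, and the other $n-r$ to distinct points of $w_{r+1}+E_r$.

Suppose that $\sigma\in S_n$ preserves the subspaces $\rho^{-1}(E_i)$ for $0\le i\le r$. Then it induces an automorphism of $\bF_p^{r+1}$ which preserves each $E_i$ and permutes the $n$ chosen points. For $i\le r$, the only chosen point in $E_i\setminus E_{i-1}$ is $w_i$, which is therefore fixed. Hence the automorphism acts on $w_{r+1}+E_r$ as a translation. This translation preserves a set whose size is prime to $p$, so it is trivial. Thus $\sigma=1$.

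It follows that every complete flag through the subspaces $\rho^{-1}(E_i)$ has trivial stabilizer. There are at least $p^{(n-r-1)(n-r-2)/2}$ such flags, and an orbit contains at most $n!$ of them. Proposition \ref{sym} (2) now gives the lower bound.
\end{proof}

We conclude by returning to attaching maps. The cohomology of the finite Grassmannian $Gr_n(\bC^{n+k})$ is a quotient of $\Sym_n$, so the above upper bound holds for it too. A mod $p$ homology class which comes from stable homotopy vanishes on every hit class. Consequently, the stably spherical combinations of Schubert cycles of complex dimension $d$ span a space of dimension at most $2^nn^{3n}p^{n(n+1)/2}$ in mod $p$ homology, independently of $d$ and $k$. By comparison, for fixed $n$ and $k\ge d$, the number of Schubert cells of this dimension grows like $d^{\,n-1}$.

\end{document}
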